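\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\kb}{\overline{k}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}

\title[Geometrically non-normal regular del Pezzo surfaces]{Classification of geometrically non-normal regular del Pezzo surfaces}
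\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the regular del Pezzo surfaces with vanishing irregularity which are not geometrically reduced. They form eleven explicit families, two of which consist of Hilbert schemes of points on the spectrum of a purely inseparable field extension. We also give normal forms for all geometrically integral regular del Pezzo surfaces which are not geometrically normal. Combined with Tanaka's description of the irregular case, this removes the hypothesis of geometric integrality from the classification of Bernasconi and Tanaka.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and let $X$ be a regular del Pezzo surface with $H^0(X,\MO_X)=k$. Such surfaces are the generic fibres of terminal Mori fibre spaces of relative dimension two. When $k$ is imperfect, $X_{\kb}$ can be non-normal or even non-reduced, although only for $p\leq 3$ \cite{PW22}. These phenomena have been studied in \cite{Mad16, FS20, JW, Tan24, BM24}, building on Reid's work on non-normal del Pezzo surfaces \cite{Rei94}.

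Bernasconi and Tanaka classified the geometrically non-normal surfaces $X$ under the assumption that $X$ is geometrically integral \cite[Theorem 1.1]{BT}. This assumption is automatic for fibrations over curves, but not over bases of higher dimension. Without it, Tanaka recently proved that regular del Pezzo surfaces are unbounded \cite{Tan26}. He also showed that those with $H^1(X,\MO_X)\neq 0$ have an inseparable cover of one of four types, and that those of index two are quadrics or have degree $16$, and he gave an example of degree $16$.

In this article, we remove the assumption of geometric integrality. Our main theorem determines all the geometrically non-reduced surfaces with $H^1(X,\MO_X)=0$.

\begin{thm}[Theorem \ref{t main}]\label{i main}
Let $k$ be a field of characteristic $p>0$ and let $X$ be a regular projective surface over $k$. Then the following are equivalent.
\begin{enumerate}
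\item $X$ is a del Pezzo surface with $H^1(X,\MO_X)=0$ which is not geometrically reduced.
\item $p\in\{2,3\}$ and $X$ belongs to one of the eleven families in Table \ref{table nonred}.
\end{enumerate}
Each family occurs over a suitable field.
\end{thm}

The table gives a construction of the surfaces, and not only their invariants. Five families are weighted complete intersections and one consists of products of conics. Another consists of Frobenius covers attached to the spinor bundle of a quadric, and two are obtained by blowing up a point. The last two have the following description.

\begin{cor}[Subsection \ref{ss table}]\label{i hilb}
The assignment $k'\mapsto \Hilb^p(\Spec k'/k)_{\red}$ gives the following bijections.
\begin{enumerate}
\item If $p=3$, between the subfields $k'\subset k^{1/3}$ of degree $9$ over $k$ and the isomorphism classes of geometrically non-normal regular del Pezzo surfaces with $K_X^2=9$ and $H^1(X,\MO_X)=0$.
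\item If $p=2$, between the subfields $k'\subset k^{1/2}$ of degree $8$ over $k$ and the isomorphism classes of regular del Pezzo surfaces with $K_X^2=16$ and $H^1(X,\MO_X)=0$.
\end{enumerate}
\end{cor}

In the geometrically integral case, the tables of \cite{BT} list necessary conditions on $X$ together with examples. We turn them into a characterisation by equations.

\begin{thm}[Theorem \ref{t integral}]
Assume that $k$ is separably closed. A regular projective surface is a geometrically integral and geometrically non-normal del Pezzo surface if and only if it has one of the normal forms in Table \ref{table int}. Each of them occurs over a suitable field.
\end{thm}

\noindent
This includes the two irregular families of \cite{BT}, one of which (No.~1-2-i) is marked there as not known to exist.

It remains to consider the surfaces which are both irregular and geometrically non-reduced. Here the essential result is \cite[Theorem 1.4]{Tan26}. In Theorem \ref{t irregular}, we identify one of its covers with a Hilbert scheme and prove the converse. Thus the irregular surfaces are exactly the quotients of a plane, a quadric, or a surface as in Corollary \ref{i hilb}(2) by derivations of a prescribed kind. These derivations form unbounded families by \cite[Theorem 1.2]{Tan26}, and we do not give normal forms for them.

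The proof of Theorem \ref{i main} starts from Noether's formula, which forces the multiplicity $m$ of $X_{\kb}$ to divide $12$. Closed points of degree $m$ then play the role of rational points. Projecting from them, we reduce the hardest cases to linear algebra on a diagonal cubic or on an intersection of two diagonal quadrics.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item We work over a field $k$ of characteristic $p>0$. Purely inseparable extensions of $k$ are regarded as subfields of $\kb$. Degrees, intersection numbers and Euler characteristics are computed over $k$. We set $R(X,D):=\bigoplus_{n\geq 0}H^0(X,nD)$.

\item A \emph{del Pezzo surface} is a normal Gorenstein projective surface $X$ such that $H^0(X,\MO_X)=k$ and $H:=-K_X$ is ample.

\item Let $X$ be a normal projective surface with $H^0(X,\MO_X)=k$. We write $Z=Z_X$ for the normalisation of $(X_{\kb})_{\red}$ and $f\colon Z\to X$ for the induced morphism. Let $m=m(X)$ be the length of $X_{\kb}$ at its generic point. It is a power of $p$ and a birational invariant, and $D_1\cdot D_2=m\,(f^*D_1\cdot f^*D_2)$ for Cartier divisors $D_1,D_2$. If $k$ is separably closed, then $f$ is a universal homeomorphism.

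\item Let $\ell(X)$ be the field of definition of the closed subscheme $(X_{\kb})_{\red}\subset X_{\kb}$. It is the smallest purely inseparable extension $\ell/k$ such that $(X_\ell)_{\red}$ is geometrically reduced, and it is a birational invariant. Computing the dimension of $K(X)\otimes_k\ell(X)$ over $K(X)$, we get
\begin{equation}\label{e field}
[\ell(X):k]=m\cdot[K(X)\ell(X):K(X)].
\end{equation}
As $k$ is algebraically closed in $K(X)$, we have $[\ell(X):k]\geq pm$ if $m>1$.

\item A form is \emph{inseparable} if it is a polynomial in the $p$-th powers of the variables. The symbols $\phi_d,\phi_d',\dots$ always denote inseparable forms over $k$ of degree $d$ in the variables of weight one. For $p=2$, the \emph{polar form} of a quadratic form $\sum c_{ij}x_ix_j$ is $\sum c_{ij}\,x_i\wedge x_j$. It vanishes exactly for inseparable forms.

\item We freely use the contraction and base point free theorems for surfaces \cite{Tan18}. For an integral Gorenstein projective curve $\Gamma$, the number $d_\Gamma:=h^0(\Gamma,\MO_\Gamma)$ divides the degree of every line bundle. If $\deg\omega_\Gamma<0$, then $\deg\omega_\Gamma=-2d_\Gamma$ and $\Gamma$ is a conic over $H^0(\Gamma,\MO_\Gamma)$ \cite[Lemma 10.6]{Kol13}.
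\end{enumerate}

\subsection{Regular del Pezzo surfaces}

We denote by $F$ a ruling of $\PP(1,1,n)$ or $\F_n$, and by $C_0$ the negative section of $\F_n$.

\begin{thm}\label{t list}
Let $X$ be a normal projective surface with $H^0(X,\MO_X)=k$ which is not geometrically normal. Then $K_Z+(p-1)C\sim f^*K_X$ for a nonzero effective divisor $C$. If $X$ is a regular del Pezzo surface, then $(Z,f^*H)$ is one of the following.
\begin{enumerate}
\item[(a)] $(\PP^2,\MO(1))$, with $p\leq 3$.
\item[(b)] $(\PP^2,\MO(2))$, with $p=2$.
\item[(c)] $(\PP^1\times\PP^1,\MO(1,1))$ or $(\PP^1\times\PP^1,\MO(1,2))$, with $p=2$.
\item[(d)] $(\PP(1,1,n),nF)$ for some $n\geq 2$, with $p\leq 3$.
\item[(e)] $(\F_n,C_0+(n+1)F)$ or $(\F_n,C_0+(n+2)F)$ for some $n\geq 1$, with $p=2$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Theorem 1.1]{PW22} and \cite[Proposition 5.11]{Tan21} for the first assertion, and \cite[Proposition 4.1]{Tan24} for the list. The restrictions on $p$ come from the factor $p-1$.
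\end{proof}

The first part of the next lemma is in the spirit of \cite{ELW15}.

\begin{lem}\label{l points}
Let $X$ be a regular projective surface with $H^0(X,\MO_X)=k$. Then the following hold.
\begin{enumerate}
\item $m$ divides $12\chi(X,\MO_X)$.
\item Every closed point $P$ satisfies $\deg P=m\cdot\mathrm{length}\,f^{-1}(P)$.
\item If $\deg P=m$, then $f^{-1}(P)$ is a smooth point of $Z$, and its blowup is $Z_Y$ for the blowup $Y$ of $X$ at $P$.
\item If $k$ is separably closed, then $X$ has infinitely many points of degree $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The cycle $[X_{\kb}]$ is $m$ times the pushforward of $[Z]$. Since $X$ is a local complete intersection, $12\chi(X,\MO_X)$ is the degree of $(c_1^2+c_2)(T)\cap[X_{\kb}]$ for the virtual tangent bundle $T$ \cite[Corollary 18.3.1]{Ful98}. This gives (1). The assertion (2) follows from the same equality of cycles, because two generators of $\mathfrak m_P$ form a regular sequence both on $X_{\kb}$ and on $Z$.

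In (3), the ideal $\mathfrak m_P\MO_Z$ is maximal and has two generators. Its blowup is normal, and it is finite and birational over $(Y_{\kb})_{\red}$. For (4), take a general linear projection from an affine open subset of $X$ to $\A^2_k$. It is generically \'etale on $Z$. Hence $f^{-1}(P)$ is a reduced point whenever $P$ lies over a general $k$-rational point.
\end{proof}

\subsection{Inseparable covers}\label{ss covers}

Let $W$ be a normal projective surface and $L$ a Cartier divisor on $W$. We call a $k$-derivation $D\colon\MO_W\to\MO_W(L)$ \emph{free} if it is $p$-closed and its image generates $\MO_W(L)$. Let $\pi\colon W\to X=W/D$ be the quotient, so that $\MO_X=\ker D$. Locally, $D$ is a multiple of a derivation $\delta$ with $\delta u=1$ for some $u$. Then $\delta^p=0$ and $\MO_W=\bigoplus_{i<p}\MO_Xu^i$. Hence $\pi$ is flat of degree $p$ and
\begin{equation}\label{e can}
\Omega_{W/X}\simeq\MO_W(L),\qquad \pi^*K_X\sim K_W+(p-1)L.
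\end{equation}

Conversely, let $V$ be a del Pezzo surface and $L$ an ample Cartier divisor on $V$. A nonzero class in $H^1(V,-L)$ killed by Frobenius defines an $\alpha_{-L}$-torsor $\pi\colon W\to V$, where $W$ is an integral Gorenstein surface locally given by $u^p=g$ (\cite{Eke88}, \cite[Proposition 1.1.2]{Mad16}). We have $K_W\sim\pi^*(K_V-(p-1)L)$, and $\pi_*\MO_W$ has a filtration with quotients $\MO_V(iL)$ for $0\leq i<p$. The operators $\partial/\partial u$ glue to a derivation $D$ of degree one of $R(W,\pi^*L)$, with $D^p=0$ and with kernel $R(V,L)$.

The following is a variant of an argument in \cite[Section 3]{Tan26}.

\begin{lem}\label{l torsor}
Let $V$ be a del Pezzo surface with $-K_V\sim rA$, where $A$ is an ample Cartier divisor. Suppose that $H^1(V,-nA)\neq 0$ for some $n\geq 1$, take the largest such $n$, and let $\pi\colon W\to V$ be an associated torsor. If $s:=r+(p-1)n\geq 3$, then $s=3$ and $(W,\pi^*A)\simeq(\PP^2_{k'},\MO(1))$ for some $k'\subset k^{1/p}$.
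\end{lem}

\begin{proof}
Regard the normalisation of $W$ as a surface over its field of constants $k'\subset k^{1/p}$. Let $S$ be the minimal resolution of its normalised reduced base change to $\kb$, and let $A_S$ be the pullback of $A$. By Theorem \ref{t list} and the negativity lemma, $K_S+\Delta\sim -sA_S$ with $\Delta\geq 0$. Moreover, $\Delta\neq 0$ unless $W$ is normal and geometrically normal over $k'$. As $\kappa(S)=-\infty$, either $S\simeq\PP^2$ or $S$ has a $\PP^1$-fibration. A general fibre of the latter would give $s\leq 2$. Hence $S\simeq\PP^2$, $s=3$, $\Delta=0$, and $A_S$ is a line.
\end{proof}

\begin{prop}\label{p models}
Let $V$ be a del Pezzo surface with $H^1(V,\MO_V)=0$ such that $|H|$ has an integral member. If $K_V^2=2$, $3$ or $4$, then the anticanonical model of $V$ is, respectively, a quartic $\{y^2+g_2y+g_4=0\}\subset\PP(1,1,1,2)$, a cubic in $\PP^3$, or a complete intersection of two quadrics in $\PP^4$.
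\end{prop}

\begin{proof}
Set $d:=K_V^2$. If $H^1(V,-nH)\neq 0$ for some $n\geq 2$, then Lemma \ref{l torsor} gives $p=n=2$ and the contradiction
\[
2d=[k':k]=\chi(W,\MO_W)=\chi(V,\MO_V)+\chi(V,2H)=2+3d.
\]
By Serre duality, $H^1(V,nH)=0$ for all $n\in\Z$. Hence an integral $\Gamma\in|H|$ has $h^0(\MO_\Gamma)=h^1(\MO_\Gamma)=1$, and $R(\Gamma,H)$ is the quotient of $R(V,H)$ by the equation of $\Gamma$. On such a curve, a divisor of degree $\geq 2$ is base point free, and the section ring of a divisor of degree $\geq 3$ is generated in degree one \cite[Lemma 2.3]{BT}. The same therefore holds for $H$.

We have $h^0(V,nH)=1+dn(n+1)/2$ for $n\geq 0$. If $d=2$, then the Cohen--Macaulay ring $R(V,H)$ is free over $k[x_0,x_1,x_2]$ on generators of degrees $0$ and $2$. The case $d=3$ is clear. If $d=4$, then $V\subset\PP^4$ lies on two distinct integral quadrics, and it equals their intersection for degree reasons.
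\end{proof}

\section{Examples}

\subsection{Hilbert schemes}

Let $k\subset k'\subset k^{1/p}$ be a field such that $(p,[k':k])$ is $(2,8)$ or $(3,9)$. We set
\[
\cH(k'/k):=\Hilb^p(\Spec k'/k)_{\red}.
\]

\begin{prop}\label{p hilb}
$\cH:=\cH(k'/k)$ is a regular del Pezzo surface with $H^1(\cH,\MO_\cH)=0$ and $\ell(\cH)=k'$. Moreover, the following hold for the universal family $\pi\colon\cU\to\cH$.
\begin{enumerate}
\item If $p=2$, then $\cU\simeq\PP^2_{k'}$, $m=4$, and $K_\cH^2=16$.
\item If $p=3$, then $\cU\simeq\PP(1,1,3)_{k'}$, $m=3$, and $K_\cH^2=9$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $k'=k(\alpha_0,\dots,\alpha_r)$ with $r=4-p$ and $\alpha_i^p=a_i\in k$. Let $U_i$ be the open subscheme of the Hilbert scheme over which $1,\alpha_i,\dots,\alpha_i^{p-1}$ is a basis of the universal quotient algebra. A point of $U_0$ is given by expressions $\alpha_j=\sum_{l<p}b_{jl}\alpha_0^l$ for $1\leq j\leq r$, subject to $a_j=\sum_l b_{jl}^pa_0^l$. The universal family over $U_0$ is thus $\Spec k'[b_{jl}: l\geq 1]=\A^2_{k'}$. By flatness, $U_0$ is regular, and so is every $U_i$. Let $\delta$ be the $\MO_{U_0}$-derivation with $\delta\alpha_0=1$.

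Assume $p=2$. Then the $U_i$ cover $\cH$, and $b_{j1}=\delta\alpha_j$. Hence the sections $x_i:=d\alpha_i$ of $\Omega_{\cU/\cH}$ identify $\cU$ with $\PP^2_{k'}$, and
\begin{equation}\label{e hilb2}
\cH=\PP^2_{k'}\big/(x_0\partial_{\alpha_0}+x_1\partial_{\alpha_1}+x_2\partial_{\alpha_2}).
\end{equation}
By (\ref{e can}), $\pi^*\omega_\cH\simeq\MO(-2)$.

Assume $p=3$. The complement of $U_0\cup U_1$ is one point, given geometrically by the square of the maximal ideal. Near this point $1,\alpha_0,\alpha_1$ is a basis, and there are unique $c_0,c_1\in\MO_\cH$ such that the elements $y_i:=\alpha_i-c_i$ satisfy $y_0y_1\in\MO_\cH$. All traces vanish, as $\cH$ is reduced and the geometric fibres of $\pi$ are local of length $3$. Together with associativity, this gives
\[
y_0^2=s_0y_1,\qquad y_1^2=s_1y_0,\qquad y_0y_1=s_0s_1
\]
for some $s_0,s_1\in\MO_\cH$. Conversely, these formulas always define an algebra of rank $3$. So this chart of $\cH$ is the reduction of
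\[
\{c_0^3+s_0^2s_1=a_0,\ c_1^3+s_0s_1^2=a_1\}\subset\A^4_k.
\]
Our point has maximal ideal $(s_0,s_1)$. Hence $\cH$ is a regular surface. The surface $\cU$ is Cohen--Macaulay and regular outside one point, so it is normal. Over $U_0$ it has coordinates $u=\delta\alpha_1$ and $v=\delta^2\alpha_1$, and the corresponding coordinates over $U_1$ are $1/u$ and $-v/u^3$. These two charts glue to the smooth locus of $\PP(1,1,3)_{k'}$, and therefore $\cU\simeq\PP(1,1,3)_{k'}$. On the smooth locus, $\Omega_{\cU/\cH}\simeq\MO(F)$, since it is generated by $d\alpha_0$ and $d\alpha_1=u\,d\alpha_0$. By (\ref{e can}), $\pi^*K_\cH\sim-3F$.

In both cases $-K_\cH$ is ample. An element of $k'$ killed by $\delta$ is killed by every $\partial_{\alpha_i}$, so $H^0(\cH,\MO_\cH)=k$. Since $\cU=(\cH_{k'})_{\red}$ is geometrically integral over $k'$, we get $m=[k':k]/p$. This gives $K_\cH^2$, and (\ref{e field}) gives $\ell(\cH)=k'$.

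If $p=2$, then $\pi_*\MO_\cU/\MO_\cH$ is a line bundle numerically equivalent to $H/2$. Thus $8=\chi(\MO_\cU)=2\chi(\MO_\cH)+6$ and $H^1(\cH,\MO_\cH)=0$. If $p=3$ and $H^1(\cH,\MO_\cH)\neq0$, then Lemma \ref{l torsor} yields a finite morphism $\PP^2_{\kb}\to Z_\cH$ under which $f^*H$ pulls back to $\MO(1)$. This contradicts $(f^*H)^2=3$.
\end{proof}

\begin{lem}\label{l deg16}
Let $V$ be a del Pezzo surface with $K_V^2=16$ and $-K_V\sim 2A$ for a Cartier divisor $A$. Then $p=2$ and $V\simeq\cH(k'/k)$ for some $k'$.
\end{lem}

\begin{proof}
We have $\chi(V,-A)=\chi(V,\MO_V)-2<0$. By Lemma \ref{l torsor}, $p=2$ and there is an $\alpha_{-A}$-torsor $\PP^2_{k'}\to V$, with $[k':k]=2A^2=8$. Let $D$ be its derivation. Choose $\alpha_0,\dots,\alpha_r\in k'$ such that the linear forms $x_i:=D\alpha_i$ are a basis of the $k'$-span of $D(k')$. Then $Dx_i=0$ and $D|_{k'}=\sum x_iD_i$, where the $D_i$ are derivations of $k'$ with $D_i\alpha_j=\delta_{ij}$. The equation $D^2=0$ says that the $D_i$ commute and have square zero. Hence their common kernel, which is $k$, has index $2^{r+1}$ in $k'$. Thus $r=2$, and $V$ is given by (\ref{e hilb2}).
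\end{proof}

\subsection{Spinor covers}

Assume $p=2$. For $t\in k\setminus k^2$, consider the regular quadric
\[
S_t:=\{X_0^2+tX_1^2=X_2X_3\}\subset\PP^3_k,
\]
and set $x_i:=X_i/X_2$. Let $\cE\subset K(S_t)^{\oplus2}$ be the sheaf generated by
\[
\epsilon_1=(1,0),\quad \epsilon_2=(0,1),\quad \epsilon_3=(x_0,x_1),\quad \epsilon_4=(tx_1,x_0).
\]
Multiplied by $X_2$, the minors $\epsilon_i\wedge\epsilon_j$ are $X_2,X_1,X_0,X_0,tX_1,X_3$. They have no common zero, so $\cE$ is locally free and $\det\cE\simeq\MO(1)$. Let $\Fr\colon\cE\to\Fr^*\cE$ be the relative Frobenius of this vector bundle.

\begin{dfn}\label{d spinor}
For $a_1,\dots,a_4\in k$, the subscheme $\{\Fr(v)=\sum a_i\Fr(\epsilon_i)\}$ of the total space of $\cE$ is called a \emph{spinor cover} of $S_t$. Over $\{X_2\neq0\}$, it is given by
\begin{equation}\label{e spinor}
v_0^2=a_1+a_3x_0^2+a_4t^2x_1^2,\qquad v_1^2=a_2+a_3x_1^2+a_4x_0^2.
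\end{equation}
\end{dfn}

\begin{prop}\label{p spinor}
A spinor cover $g\colon X\to S_t$ is finite and flat of degree $4$, $X$ is a local complete intersection, and $\omega_X\simeq g^*\MO(-1)$. If $X$ is regular, then it is a del Pezzo surface with $K_X^2=8$, $H^1(X,\MO_X)=0$, $m=4$, and $Z\simeq\PP(1,1,2)$.
\end{prop}

\begin{proof}
The first assertions follow from the local equations and from adjunction: $\omega_X$ is the pullback of $\omega_{S_t}\otimes\det\cE^\vee\otimes\det\Fr^*\cE$. Over $\kb$, translation by $\sum\sqrt{a_i}\,\epsilon_i$ identifies $X$ with the kernel of $\Fr$. This gives $m$ and $Z$, and shows that $g_*\MO_X$ becomes $\MO\oplus\cE^\vee\oplus\MO(-1)$. The zero scheme of $\epsilon_3$ is a $k$-rational point $P$. By the Koszul sequence $0\to\MO(-1)\to\cE^\vee\to\mathfrak m_P\to0$, the sheaf $\cE^\vee$ has no cohomology. Hence $H^0(X,\MO_X)=k$ and $H^1(X,\MO_X)=0$.
\end{proof}

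\section{Classification of geometrically non-reduced regular del Pezzo surfaces}

In Subsections \ref{ss prim} and \ref{ss imprim}, we assume that $k$ is separably closed and that $X$ is a regular del Pezzo surface with $H^1(X,\MO_X)=0$ and $m>1$. By Lemma \ref{l points}(1),
\[
(p,m)\in\{(2,2),\ (2,4),\ (3,3)\}.
\]
By the Riemann--Roch theorem, numerically trivial divisors on $X$ are trivial. Hence $f^*\colon\Pic X\to\Pic Z$ is injective. We go through the cases of Theorem \ref{t list}. In (a)--(d), the surface $X$ is primitive, i.e., it has no birational extremal contraction.

\subsection{Primitive case}\label{ss prim}

For later use, we allow singularities in the case (a).

\begin{prop}[case (a)]\label{p a}
Let $V$ be a del Pezzo surface with $H^1(V,\MO_V)=0$, $(Z_V,f^*H)\simeq(\PP^2,\MO(1))$, and $m(V)\in\{2,3,4\}$. Then every member of $|H|$ is integral. According as $m(V)=2$, $3$ or $4$, the anticanonical model of $V$ is
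\[
\{y^2=\phi_4\}\subset\PP(1,1,1,2),\qquad\{\phi_3=0\}\subset\PP^3,\qquad\text{or}\qquad\{\phi_2=\phi_2'=0\}\subset\PP^4.
\]
\end{prop}

\begin{proof}
The system $|H|$ is non-empty by the Riemann--Roch theorem. Its members pull back to lines, so they are integral. Thus Proposition \ref{p models} applies, with $K_V^2=m(V)$. If $m(V)\leq3$, then the equation of $V$ is a $p$-th power over $\kb$ and we are done.

Assume $m(V)=4$. Then $V_{\kb}=\{Q_1=Q_2=0\}$ is supported on a plane $\Pi=\{x=y=0\}$. Write $Q_i=x\lambda_i+y\lambda_i'$. As $V_{\kb}$ is nowhere smooth, the matrix of linear forms $(\lambda_i,\lambda_i')|_\Pi$ has determinant zero. By unique factorisation, its rows or its columns satisfy a linear relation with constant coefficients. In the first case, a member of the pencil lies in $(x,y)^2$. In the second, we may assume that $Q_i\equiv c_iy^2\pmod x$, so a member is divisible by $x$.

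We may therefore assume that $Q_1$ is a product of two linear forms. Each factor cuts $\{Q_2=0\}$ in the doubled plane $\Pi$. So, after a change of coordinates, either $(Q_1,Q_2)=(x^2,y^2+x\lambda)$, or $Q_1=xy$ and $Q_2\in\kb[x,y]$. In both cases, all the polar forms of the pencil are multiples of a single $x\wedge\lambda$. If one of them is nonzero, then the span of $x$ and $\lambda$ is defined over $k$. This gives two distinct members of $|H|$ with a common curve, which is absurd.
\end{proof}

\begin{prop}[case (b)]\label{p b}
Assume $(Z,f^*H)\simeq(\PP^2,\MO(2))$. If $m=2$, then $X\simeq\{\phi_2=0\}\subset\PP^3$. If $m=4$, then $X\simeq\cH(k'/k)$ for some $k'$.
\end{prop}

\begin{proof}
Let $Y\to X$ be the blowup at a point $P$ of degree $m$, with exceptional curve $E$. By Lemma \ref{l points}, $Y$ is a del Pezzo surface with $Z_Y\simeq\F_1$. Its other extremal ray gives a conic bundle $\varphi\colon Y\to B$. The curve $B$ is a conic, as $H^1(B,\MO_B)\subset H^1(Y,\MO_Y)=0$.

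We claim that $B$ has a divisor $\mathfrak d$ of degree $m/2$. If $m=4$, take $-K_B$. If $m=2$, then $K(B)\otimes_kk(P)$ is a field, because $k(P)/k$ is quadratic and $k$ is algebraically closed in $K(B)$. It embeds in the function field of $E\simeq\PP^1_{k(P)}$. Hence $B$ is geometrically reduced and has a rational point.

Let $h$ be the class of a line on $Z$ and let $E_Z$ be the pullback of $E$. Then $\varphi^*\mathfrak d$ pulls back to $j(h-E_Z)$ for some $j$, and
\[
m=2\deg\mathfrak d=-K_Y\cdot\varphi^*\mathfrak d=mj\,(2h-E_Z)\cdot(h-E_Z)=mj.
\]
Thus $\varphi^*\mathfrak d+E$ descends to a divisor $A$ on $X$ with $f^*A\sim h$, so that $H\sim2A$. If $m=4$, we apply Lemma \ref{l deg16}. If $m=2$, then $K_X^2=8$. A regular del Pezzo surface with $H\sim2A$ is a quadric unless it has degree $16$ \cite[Theorem 1.3]{Tan26}. Its equation is inseparable since $m>1$.
\end{proof}

\begin{prop}[case (c)]\label{p c}
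Assume $Z\simeq\PP^1\times\PP^1$. Then either $X$ is a product of two conics, or $m=2$ and $K_X^2=4$.
\end{prop}

\begin{proof}
The extremal rays give conic bundles $X\to B_i$ over regular conics, and hence a finite surjective morphism $g\colon X\to B_1\times B_2$. The target is integral. Indeed, if $B_2$ is not smooth, then its equation is inseparable, and some ratio of its coefficients is not a square in $k$, hence not in $K(B_1)$.

Let $F_i$ be the pullback of a $\mathbb Q$-divisor of degree one on $B_i$ and set $a:=\deg g=F_1\cdot F_2$. From $H\cdot F_i=2$, we get $aH\equiv2F_1+2F_2$ and $K_X^2=8/a$. On the other hand, $K_X^2\geq2m\geq4$. If $a=2$, then $m=2$. If $a=1$, then $g$ is the normalisation of the Gorenstein surface $B_1\times B_2$ and its conductor is numerically trivial. Hence $g$ is an isomorphism.
\end{proof}

The next computation is modelled on \cite[Lemma 2.6]{BT}.

\begin{lem}[case (d)]\label{l cone}
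Assume $Z\simeq\PP(1,1,n)$ with $n\geq2$. Let $\sigma\colon Y\to X$ be the blowup at a point $P$ of degree $m$, with exceptional curve $E$. Let $F'\subset Z_Y$ be the proper transform of the ruling through $f^{-1}(P)$, let $\Gamma\subset Y$ be its image, and let $\mu F'$ be the pullback of $\Gamma$. Then $n=p$, $E\cdot\Gamma=m\mu$, and
\[
(n,\mu,d_\Gamma)\in\{(2,2,m),\ (2,4,4m),\ (3,3,3m)\}.
\]
\end{lem}

\begin{proof}
The integer $\mu$ is a power of $p$. It is divisible by $n$, since $\mu F'$ is Cartier at the vertex. We have $K_Y\cdot\Gamma=0$, $E\cdot\Gamma=m\mu$, and $\Gamma^2=m\mu^2(1/n-1)<0$. Hence $d_\Gamma=m\mu^2(n-1)/2n$. As $d_\Gamma$ divides $E\cdot\Gamma$, the integer $(\mu/n)(n-1)$ divides $2$.
\end{proof}

Thus three cases are left, of degrees $4$, $9$ and $8$.

\begin{prop}[degree 4]\label{p deg4}
Assume $m=2$ and $K_X^2=4$. Then $X\simeq\{\phi_2=Q=0\}\subset\PP^4$, where the quadratic form $Q$ is not inseparable.
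\end{prop}

\begin{proof}
Here $(Z,f^*H)$ is a quadric. If it is a cone, then $\Pic X=\Z H$ and all the members of $|H|$ are integral. Otherwise, a non-integral member is $G_1+G_2$, where the $G_i$ pull back to the two rulings. Their classes are unique, and $G_i^2=0$ and $H\cdot G_i=2$ give $d_{G_i}=1$ and $h^0(X,G_i)\leq2$. Since $h^0(X,H)\geq5$, there is an integral member.

By Proposition \ref{p models}, $X$ is an intersection of two quadrics. The surface $(X_{\kb})_{\red}$ has degree $2$, so it spans a hyperplane $\{\lambda=0\}$. Then some member of the pencil over $\kb$ has the form $\lambda\lambda'$. As $X_{\kb}$ is irreducible, $\lambda'$ is proportional to $\lambda$. Hence the polar forms of the two quadrics are linearly dependent over $\kb$, and so over $k$. They do not both vanish, because $m=2$.
\end{proof}

\begin{prop}[degree 9]\label{p deg9}
Assume $p=3$ and $Z\simeq\PP(1,1,3)$. Then $X\simeq\cH(k'/k)$ for some $k'$.
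\end{prop}

\begin{proof}
Take any two distinct points $P_1,P_2$ of degree $3$, with residue fields $k_1,k_2\subset k^{1/3}$. Let $Y\to X$ be their blowup, with exceptional curves $E_1,E_2$.

\smallskip
\emph{Step 1. The anticanonical model of $Y$ is a diagonal cubic.}
Suppose that the two points of $Z$ lie on one ruling. By Lemma \ref{l cone}, the corresponding curve $\Gamma\subset Y$ pulls back to three times the proper transform of this ruling. Then $K_Y\cdot\Gamma=9$ and $\Gamma^2=-45$, so $d_\Gamma=18$. This does not divide $E_1\cdot\Gamma=9$, which is absurd.

Hence the projection of the cubic cone $Z\subset\PP^4$ from the two points is a birational morphism $Z_Y\to\PP^2$, which maps the exceptional curves to distinct lines. So $-K_Y$ is nef and big, and $Y$ is the minimal resolution of a canonical del Pezzo surface $V$ with $H^1(V,\MO_V)=0$. By Proposition \ref{p a}, $V=\{\sum_{j=0}^3\gamma_j^3x_j^3=0\}$ with $\gamma_j\in k^{1/3}$. Each $E_i\simeq\PP^1_{k_i}$ gives a line $\Lambda_i\subset V_{k_i}$, and these lines are distinct over $\kb$.

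\smallskip
\emph{Step 2. We have $k_1\neq k_2$, and $X$ is determined up to isomorphism by $(k_1,k_2)$.}
The $\gamma_j$ are linearly independent over $k$. Otherwise $V$ would be a cone over a plane cubic, which is not canonical. Let $U\subset k^{1/3}$ be their $k$-span. The kernel of the multiplication map $U\otimes_kk_i\to k^{1/3}$ contains the two-dimensional subspace corresponding to $\Lambda_i$. Since $\dim_kU=4>3$, it equals this subspace, and $\dim_{k_i}k_iU=2$. In particular, $\Lambda_i$ is determined by $U$ and $k_i$, so $k_1\neq k_2$.

Set $k':=k_1k_2$, which has degree $9$. The two lines span a plane, so $\dim_{k'}k'U=1$. After rescaling the equation, we may assume that $U\subset k'$. The annihilator $U^\perp\subset\Hom_k(k',k)$ has dimension $5$. It contains the $k_i$-lines $(k_iU)^\perp$, each of dimension $3$ over $k$. They therefore share a nonzero element $\psi$, and $U^\perp=(k_1+k_2)\psi$. Since $\Hom_k(k',k)$ is a $k'$-line, $U$ is determined by $(k_1,k_2)$ up to a factor in $k'^\times$. Hence so is $(V,\Lambda_1,\Lambda_2)$ up to isomorphism. We recover $X$ by taking the minimal resolution and contracting $E_1$ and $E_2$.

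\smallskip
\emph{Step 3. Conclusion.}
By Proposition \ref{p hilb}, the surface $\cH(k'/k)$ satisfies the same assumptions as $X$. The surjection $k'\otimes_kk_i\to k'$ is a $k_i$-point of it. Its image has residue field $k_i$, by Lemma \ref{l points}(2). Step 2 now gives $X\simeq\cH(k'/k)$.
\end{proof}

\begin{prop}[degree 8]\label{p deg8}
Assume $m=4$ and $Z\simeq\PP(1,1,2)$. Then $X$ is a spinor cover.
\end{prop}

\begin{proof}
We have $K_X^2=8$ and $\Pic X=\Z H$. We use the notation of Lemma \ref{l cone}. The projection of the quadric cone $Z$ from $f^{-1}(P)$ is a birational morphism $Z_Y\to\PP^2$ contracting only $F'$. Hence the anticanonical model $\tau\colon Y\to V$ contracts $\Gamma$ to the unique non-regular point $o$ of a canonical del Pezzo surface $V$. We have $\deg o=d_\Gamma$ \cite[Corollary 10.10]{Kol13}.

By Proposition \ref{p a}, $V\subset\PP^4$ is defined by the squares of two linear forms over $k^{1/2}$. These forms cut out the plane $\Pi=(V_{\kb})_{\red}$. The curve $E\simeq\PP^1_{k(P)}$ gives a line $\Lambda\subset\Pi$ defined over $k(P)$. The field $\ell(X)=\ell(V)\subset k^{1/2}$ is the field of definition of $\Pi$. The proof of Lemma \ref{l points}(2) thus applies to the normalisation of $(X_{k^{1/2}})_{\red}$, and shows that it has a $k^{1/2}$-rational point over $P$. Therefore $k(P)=k(\alpha,\beta)$ with $\alpha^2=a\in k$ and $\beta^2=b\in k$.

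\smallskip
\emph{Step 1. We have $[\ell(X):k]\geq16$.}
Otherwise, by (\ref{e field}), this degree is $8$, and the normalisation $\pi\colon W\to X$ of $X$ in $K(X)\ell(X)$ is a flat double cover with $H^0(W,\MO_W)=\ell(X)$. Since $H^1(X,\MO_X)=0$, the line bundle $\pi_*\MO_W/\MO_X$ has a $7$-dimensional space of sections. But $h^0(X,nH)\leq1$ for $n\leq0$, and $h^0(X,nH)\geq9$ for $n>0$.

\smallskip
\emph{Step 2. We have $\mu=2$ and $\deg o=4$. Moreover, $\Lambda$ is not defined over a quadratic subextension of $k(P)/k$.}
Choose coordinates $x=(x_0,x_1)$ and $y=(y_1,y_2,y_3)$ on $\PP^4_k$ such that $\Lambda=\{y=Gx\}$ for a $3\times2$ matrix $G$ over $k(P)$. Then $\Pi=\{M(y-Gx)=0\}$ for a $2\times3$ matrix $M$ of rank two over $k^{1/2}$. Let $\xi$ span its kernel. The entries of $\xi$ are linearly independent over $k(P)$. Otherwise $\Pi$ would be defined over an extension of $k(P)$ generated by one element of $k^{1/2}$, contradicting Step 1.

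By Zariski's Jacobian criterion, $V$ is non-regular exactly where the differentials over $\F_2$ of its two equations are linearly dependent. Along $\Lambda$, these differentials are the entries of
\[
(M(\partial_\alpha G)x)^{(2)}\,da+(M(\partial_\beta G)x)^{(2)}\,db,
\]
where $(2)$ denotes the entrywise square. Here $da$ and $db$ are independent, as $[k(P):k]=4$. Hence the binary quadratic form
\[
\Phi(x):=\det\big(\xi,\ (\partial_\alpha G)x,\ (\partial_\beta G)x\big)
\]
has exactly one zero on $\Lambda_{\kb}$, namely the point over $o$. In particular $\Phi\neq0$. This proves the last assertion, since $\alpha$ may be chosen to generate any given quadratic subextension.

Moreover, the coefficient of $x_0x_1$ in $\Phi$ vanishes. Let $u_0,u_1$ and $u_0',u_1'$ be the columns of $\partial_\alpha G$ and $\partial_\beta G$. By the independence of the entries of $\xi$, we get $u_0\wedge u_1'=u_1\wedge u_0'$. Whether or not this is zero, the four columns span a space of dimension at most two. Thus $\Phi$ is proportional to a form over $k(P)$, and $d_\Gamma=\deg o\leq8$. We conclude by Lemma \ref{l cone}.

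\smallskip
\emph{Step 3. In suitable coordinates $x_0,x_1,x_2,v_0,v_1$, the surface $V\cap\{x_2=1\}$ is given by \textup{(\ref{e spinor})} with $t\in k\setminus k^2$, and both $x_2$ and $x_0^2+tx_1^2$ vanish at $o$.}
By Step 2, $\Gamma\sim\sigma^*H-2E$. So $\Gamma+E\sim-K_Y$ is the divisor of a linear form $x_2$. Choose $x_1$ not vanishing at $o$. As $o$ is not rational, we can choose $x_0$ such that $x_0,x_1$ are coordinates on $\Lambda$ and $\theta:=(x_0/x_1)(o)\notin k$. Complete these forms to a coordinate system by $v_0,v_1$, and write $v_i=G_{i0}x_0+G_{i1}x_1$ on $\Lambda$.

Since $E\cdot\Gamma=8$, the scheme $E\cap\Gamma$ is a divisor of degree two on $\PP^1_{k(P)}$. It has only one geometric point. Its ring is therefore $k(P)\oplus k(P)\theta$, with $t:=\theta^2\in k(P)$. As $\Gamma$ is contracted to $o$, this ring contains the field $k(o)$ of degree $4$, which in turn contains $\theta$ and
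\[
w_i:=(v_i/x_1)(o)=G_{i0}\theta+G_{i1}.
\]
If $t\notin k$, then $k(o)=k(t)\oplus k(t)\theta$, so all the $G_{ij}$ lie in $k(t)$. This contradicts Step 2. Hence $t\in k\setminus k^2$.

The elements $1,\theta,w_0,w_1$ are linearly independent over $k$. Otherwise a linear form in $x_0,x_1,v_0,v_1$ would vanish on $E\cap\Gamma$, hence on $\Lambda$, and $\tau(E)$ would lie in two distinct integral hyperplane sections. So they form a basis of $k(o)$, as do $1,\theta,\theta w_1,w_1$. After changing $v_0$, we may assume that $w_0=\theta w_1$. Write $w_1=\gamma_3+\gamma_4\theta$ with $\gamma_3,\gamma_4\in k(P)$. The plane $\Pi$ contains $\Lambda$ and is not contained in $\{x_2=0\}$. It is therefore given by
\[
v_0=\gamma_1x_2+\gamma_3x_0+\gamma_4tx_1,\qquad v_1=\gamma_2x_2+\gamma_3x_1+\gamma_4x_0
\]
for some $\gamma_1,\gamma_2\in k^{1/2}$. Squaring gives (\ref{e spinor}) with $a_i=\gamma_i^2$.

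\smallskip
\emph{Step 4. Conclusion.}
The quadrics $x_0x_2$, $x_1x_2$, $x_2^2$ and $x_0^2+tx_1^2$ vanish at $o$. They define sections $X_0,\dots,X_3$ of $-2K_Y-\Gamma\sim\sigma^*H$. These are linearly independent on $\Pi$, so they span $H^0(Z,f^*H)$. Hence they define a finite morphism $g\colon X\to S_t$ with $\omega_X\simeq g^*\MO(-1)$.

By Step 3, $g$ has the same generic fibre as a spinor cover $X'\to S_t$. As $X'$ is flat over $S_t$, it is integral, and $X$ is its normalisation. By Proposition \ref{p spinor}, $X'$ is Gorenstein and the conductor is trivial. Thus $X\simeq X'$.
\end{proof}

\subsection{Imprimitive case}\label{ss imprim}

\begin{prop}[case (e)]\label{p e}
Assume $Z\simeq\F_n$ with $n\geq1$. Then $n=1$, and $X$ is the blowup of a surface as in Proposition \ref{p b} at a point of degree $m$.
\end{prop}

\begin{proof}
Contracting the image of $C_0$, we write $X$ as the blowup of a regular del Pezzo surface $X'$ at a point $P$. We have $H^1(X',\MO_{X'})=0$, $m(X')=m>1$, and $Z_{X'}\simeq\PP(1,1,n)$. The pullback of $-K_{X'}$ is $(n+1)F$ or $(n+2)F$. By Theorem \ref{t list}, $X'$ is in the case (b). Thus $n=1$ and $\deg P=K_{X'}^2-K_X^2=4m-3m$.
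\end{proof}

\subsection{Classification: table and proof}\label{ss table}

We return to an arbitrary field $k$.

\begin{thm}\label{t main}
A regular projective surface $X$ over $k$ is a geometrically non-reduced del Pezzo surface with $H^1(X,\MO_X)=0$ if and only if it belongs to Table \ref{table nonred}. In \textup{N7--N9}, the last column describes $X_{k^{\sep}}$. In the other rows, it describes $X$ itself. Each family occurs over a suitable field.
\end{thm}

\begin{table}[ht]
\caption{Geometrically non-reduced surfaces with $H^1(X,\MO_X)=0$}\label{table nonred}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|l|}
\hline
No. & $p$ & $K_X^2$ & $m$ & $Z$ & Description\\ \hline
N1 & 3 & 3 & 3 & $\PP^2$ & $\{\phi_3=0\}\subset\PP^3$\\ \hline
N2 & 3 & 9 & 3 & $\PP(1,1,3)$ & $\cH(k'/k)$, where $[k':k]=9$\\ \hline
N3 & 2 & 2 & 2 & $\PP^2$ & $\{y^2=\phi_4\}\subset\PP(1,1,1,2)$\\ \hline
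N4 & 2 & 4 & 2 & $\PP^1\times\PP^1$ or $\PP(1,1,2)$ & $\{\phi_2=Q=0\}\subset\PP^4$, $Q$ a quadric, not inseparable\\ \hline
N5 & 2 & 4 & 4 & $\PP^2$ & $\{\phi_2=\phi_2'=0\}\subset\PP^4$\\ \hline
N6 & 2 & 6 & 2 & $\F_1$ & blowup of N7 at a point of degree $2$\\ \hline
N7 & 2 & 8 & 2 & $\PP^2$ & $\{\phi_2=0\}\subset\PP^3$\\ \hline
N8 & 2 & 8 & 2, 4 & $\PP^1\times\PP^1$ & product of two conics, not both smooth\\ \hline
N9 & 2 & 8 & 4 & $\PP(1,1,2)$ & spinor cover (Definition \ref{d spinor})\\ \hline
N10 & 2 & 12 & 4 & $\F_1$ & blowup of N11 at a point of degree $4$\\ \hline
N11 & 2 & 16 & 4 & $\PP^2$ & $\cH(k'/k)$, where $[k':k]=8$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
\emph{Step 1. Necessity.}
If $k$ is separably closed, this follows from Theorem \ref{t list} and the results of Subsections \ref{ss prim} and \ref{ss imprim}. In general, we apply this to $X_{k^{\sep}}$ and descend.

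If $K_X^2\leq4$, the description descends, because the anticanonical ring commutes with base change and inseparability of a form is a linear condition. If $K_X^2\in\{6,12\}$, the unique negative curve is Galois stable, so its contraction descends. If $K_X^2\in\{9,16\}$, set $k':=\ell(X)$. By Proposition \ref{p hilb}, the subscheme $(X_{k'})_{\red}\subset X\times\Spec k'$ becomes the universal family over $k^{\sep}$. It is therefore flat of degree $p$ over $X$, and it defines an isomorphism $X\to\cH(k'/k)$.

\smallskip
\emph{Step 2. Sufficiency.}
For the weighted complete intersections and for N8, this follows from adjunction and the usual computation of cohomology. For N2, N9 and N11, we use Propositions \ref{p hilb} and \ref{p spinor}. For N6 and N10, Lemma \ref{l points}(3) shows that $-K_X$ pulls back to the ample divisor $C_0+2F$ on $\F_1$.

\smallskip
\emph{Step 3. Existence.}
Take all the coefficients of the equations to be independent variables over $\F_p$ (over $\F_2(t)$ for N9). The surface is then the generic fibre of a family of zero loci in a base point free system. The total space is regular, and hence so is the surface. The Hilbert schemes exist as soon as $k'$ does. The centres of the blowups exist over separably closed fields by Lemma \ref{l points}(4).
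\end{proof}

\begin{proof}[Proof of Corollary \ref{i hilb}]
A geometrically integral regular del Pezzo surface has $K_X^2\leq9$, and $K_X^2\leq8$ if it is not geometrically normal \cite[Proposition 2.1]{BT}. So the surfaces in the statement are exactly N2 and N11. The field $k'$ is recovered as $\ell(X)$.
\end{proof}

\section{The remaining geometrically non-normal surfaces}

\subsection{Irregular case}

We recall \cite[Theorem 1.4]{Tan26}. A regular del Pezzo surface $X$ with $H^1(X,\MO_X)\neq0$ has an $\alpha_{-L}$-torsor $\pi\colon W\to X$ of one of the following types, where $k':=H^0(W,\MO_W)$.
\begin{enumerate}
\item[(i)] $p=3$, $L=H$, $W\simeq\PP^2_{k'}$, and $\chi(X,\MO_X)=-K_X^2/3$.
\item[(ii)] $p=2$, $L\equiv2H$, $W\simeq\PP^2_{k'}$, and $\chi(X,\MO_X)=-K_X^2/2$.
\item[(iii)] $p=2$, $L=H$, $W$ is normal, $K_W^2=16[k':k]$, and $\chi(X,\MO_X)=-K_X^2/4$.
\item[(iv)] $p=2$, $L=H$, $W\subset\PP^3_{k'}$ is a normal quadric, and $\chi(X,\MO_X)=0$.
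\end{enumerate}
On a surface of the family N11, we write $\MO(1)$ for the square root of $\omega^{-1}$.

\begin{thm}\label{t irregular}
The regular del Pezzo surfaces with $H^1(X,\MO_X)\neq0$ are exactly the quotients $W/D$ of the following kind: $W$ is a surface over a finite extension $k'/k$, the derivation $D\colon\MO_W\to\MO_W(e)$ is free with $k'\cap\ker D=k$, and one of the following holds.
\begin{enumerate}
\item[(i)] $p=3$, $e=1$, and $W=\PP^2_{k'}$.
\item[(ii)] $p=2$, $e=2$, and $W=\PP^2_{k'}$.
\item[(iii)] $p=2$, $e=1$, and $W=\cH(k''/k')$ for some $k''$.
\item[(iv)] $p=2$, $e=1$, $W$ is a normal quadric, and $D(\mathfrak m_w)\not\subset\mathfrak m_w\MO_W(1)$ for every non-regular point $w\in W$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that the last condition in (iv) is equivalent to the regularity of $X=W/D$ at $P:=\pi(w)$. The tangent cone of $W$ at $w$ is a regular conic. Indeed, a normal quadric with nonzero polar form is regular or a cone over a smooth conic. An inseparable one is regular, or a cone over a regular conic, or has an affine equation
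\[
x^2+ay^2+bz^2+ab=(x+yz)^2+(y^2+b)(z^2+a)=0
\]
with $a,b$ $2$-independent. In the last case, $\mathfrak m_w=(x+yz,\ y^2+b,\ z^2+a)$.

Trivialise $\MO_W(1)$ at $w$. If $D(\mathfrak m_w)\subset\mathfrak m_w$, then $D$ induces a nonzero derivation of $k(w)$. So $[k(w):k(P)]=2$ and $\mathfrak m_w=\mathfrak m_P\MO_W$, and $X$ is not regular at $P$. Otherwise, we may assume that $Du=1$ for some $u\in\mathfrak m_w$. Then $\mathfrak m_w=(s_1,s_2,u)$ with $s_i\in\mathfrak m_P$. The derivation $D$ induces $\partial_u$ on the tangent cone, whose equation is therefore $cu^2+q(s_1,s_2)$. Here $c\neq0$, as the conic is regular. Hence $(s_1,s_2)$ has colength $2$ in $\MO_{W,w}$ and colength $1$ in $\MO_{X,P}$, so $X$ is regular at $P$.

Necessity now follows from Tanaka's theorem and Lemma \ref{l deg16}. Conversely, such a quotient $X$ is regular, $H^0(X,\MO_X)=k$, and $\pi^*\omega_X\simeq\MO_W(-1)$ by (\ref{e can}). The powers of the ideal of the diagonal filter $\pi^*\pi_*\MO_W$ with quotients $\MO_W(ie)$ for $0\leq i<p$. So the Riemann--Roch theorem gives
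\[
[k':k]=\chi(W,\MO_W)=\sum_{i<p}\chi(X,ieH).
\]
Together with $pK_X^2=\MO_W(1)^2$, this yields the values of $\chi(X,\MO_X)$ recalled above. They are all $\leq0$.
\end{proof}

\subsection{Geometrically integral case}

\begin{thm}\label{t integral}
Assume that $k$ is separably closed. A regular projective surface $X$ is a geometrically integral and geometrically non-normal del Pezzo surface if and only if it belongs to Table \ref{table int}. Each row occurs over a suitable field.
\end{thm}

The numbering is that of \cite[Theorem 3.7]{BT}, so No.~$a$-$b$ has $\rho(X)=a$ and $K_X^2=b$. In the last two rows, we require that the quadric $W$ be normal and that $D$ be free.

\begin{table}[ht]
\caption{Geometrically integral, geometrically non-normal surfaces}\label{table int}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
No. & $p$ & Normal form\\ \hline
1-1 & 3 & $z^2=y^3+\phi_6$ in $\PP(1,1,2,3)$\\ \hline
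1-3 & 3 & $x_0^2x_1=\phi_3$ in $\PP^3$\\ \hline
1-1 & 2 & $z^2=y^3+\phi_4y+\phi_6$ in $\PP(1,1,2,3)$\\ \hline
1-2, 2-2 & 2 & $y^2=\phi_2y+\phi_4$ or $y^2=\phi_2x_0x_1+\phi_4$ in $\PP(1,1,1,2)$, with $\phi_2\neq0$\\ \hline
1-4 & 2 & $x_0x_1=\phi_2$, $x_0x_2=\phi_2'$ in $\PP^4$\\ \hline
2-3 & 2 & blowup of No.~1-4 at a rational point\\ \hline
2-4 & 2 & double cover $y^2=\phi_{0,2}\,x_0x_1+\phi_{2,2}$ of $\PP^1_{[x_0:x_1]}\times\PP^1$, with $\phi_{0,2}\neq0$\\ \hline
2-5 & 2 & blowup of $\PP^2$ at a point $[\sqrt a:\sqrt b:1]$ of degree $4$\\ \hline
2-6 & 2 & blowup of $S_t$ at the point $\{X_2=X_3=0\}$\\ \hline
1-1-i & 2 & $W/D$, where $W=\{\phi_2=0\}\subset\PP^3_k$ and $D=\phi_2'\partial_{x_1}+\phi_2''\partial_{x_2}+\phi_2'''\partial_{x_3}$\\ \hline
1-2-i & 2 & $W/D$, where $\alpha^2\in k\setminus k^2$, $D=x_0\partial_\alpha+\phi_2'\partial_{x_2}+\phi_2''\partial_{x_3}$,\\
 & & and $W=\{\phi_2=D(\alpha x_j)\}\subset\PP^3_{k(\alpha)}$ with $j\in\{1,2\}$\\ \hline
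\end{tabular}
\end{table}

\begin{proof}
We start from the descriptions in \cite[Theorem 3.7]{BT}, which we recall in each case. The non-smooth locus $\Sigma$ of $X$ contains a curve. It has no rational point, since $X$ is regular. Hence it contains no geometrically reduced curve.

\smallskip
\emph{No.~1-1.} Here $X$ is a Weierstrass sextic in $\PP(1,1,2,3)$, with coefficients $a_i(x_0,x_1)$. The members of $|H|$ are geometrically integral, so $\Sigma$ dominates this pencil. The generic member is regular and not smooth, hence geometrically cuspidal. The vanishing of $c_4$ and of the discriminant reduces the equation to $z^2=y^3+a_6$ if $p=3$, and to $z^2=y^3+a_4y+a_6$ if $p=2$. Set $x_0=1$ and differentiate with respect to $x_1$. If $p=3$, then $a_6'=0$ along $\Sigma$, and hence identically. If $p=2$, then $y^2=a_4$ and $a_4'y=a_6'$ along $\Sigma$. If $a_4'\neq0$, then $a_4=(a_6'/a_4')^2$, which has derivative zero. Hence $a_4'=a_6'=0$.

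\smallskip
\emph{No.~1-3.} Here $X=\{g=0\}$ is a cubic and $\Pic X=\Z H$. So the partial derivatives of $g$, which are not all zero, have a common factor of degree $1$ or $2$. If it had degree $2$, then we could assume $\partial_{x_i}g=0$ for $i>0$, and the cubic $g$ would be inseparable. Hence we may assume that the factor is $x_0$. Write $g=cx_0^3+x_0^2g_1+x_0g_2+g_3$ with $g_i\in k[x_1,x_2,x_3]$. Then $g_2=0$, $g_3$ is inseparable, and $g_1\neq0$.

\smallskip
\emph{No.~1-2, 2-2 and 2-4.} Here $X=\{y^2+gy+h=0\}$ is a double cover of $\PP^2$ with $\deg g=2$, or of $\PP^1\times\PP^1$ with $\deg g=(1,1)$. Locally, $\Sigma$ is given by $g=0$ and $y\,dg=dh$. If $\{g=0\}$ were a geometrically reduced curve, then a curve in $\Sigma$ would be birational to one of its components, which is impossible. So either $g=0$, or the base is $\PP^2$ and $g=\phi_2$. In both cases, $dh$ vanishes along a curve contained in $\{g=0\}$.

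If $dh\neq0$, then its order $s$ along any curve over $\kb$ is even. Indeed, take local coordinates $u,v$ such that the curve is $\{u=0\}$. The order of $\partial_uh$ is even. If $s$ were odd, then $\partial_u\partial_vh$ would have order $s-1$, whereas $\partial_v\partial_uh$ would have order $>s$.

If $g=0$, then $dh\neq0$, and it follows that $dh$ is divisible by a non-constant inseparable form. If $g\neq0$, then $dh$ is divisible by $g$. Neither base has nonzero global $1$-forms. The space $H^0(\PP^2,\Omega^1(2))$ consists of the differentials of quadratic forms, and $H^0(\PP^1\times\PP^1,\Omega^1(2,0))$ is spanned by $d(x_0x_1)$. Hence $h=\phi_2Q+\phi_4$ for a quadratic form $Q$, or $h=\phi_{0,2}\,x_0x_1+\phi_{2,2}$ up to exchanging the factors. If $g=\phi_2\neq0$, we replace $y$ by $y+Q$. If $g=0$, we choose coordinates in which $Q$ has polar form $x_0\wedge x_1$.

\smallskip
\emph{No.~1-4.} Here $X$ is an intersection of two quadrics and $Z\simeq\PP^2$. So $X_{\kb}$ is the projection of the Veronese surface from a point outside it, and this projection is injective but not an embedding. The centre is a symmetric $3\times3$ matrix, which is either diagonalisable or alternating of rank $2$. Diagonal matrices of rank $1$, $2$ and $3$ give, respectively, a point of the surface, a non-injective projection and an embedding. Thus the projection is $[u^2:v^2:w^2:uv:uw]$, and the polar forms of the pencil are spanned by $x_0\wedge x_1$ and $x_0\wedge x_2$. The flag $\langle x_0\rangle\subset\langle x_0,x_1,x_2\rangle$ is defined over $k$, because the pencil is.

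\smallskip
\emph{No.~2-3, 2-5 and 2-6.} The first is already described in \cite{BT}. The second is the blowup of $\PP^2$ at a purely inseparable point $P$ of degree $4$. If $k(P)/k$ were simple, then $P_{\kb}$ would be curvilinear and its blowup would be normal. Hence $k(P)\subset k^{1/2}$. The third is the blowup of a regular form of the quadric cone at its non-smooth point \cite[Proposition 3.5]{BT}. This form has \'etale Picard scheme, so it is a quadric over $k$. Its polar form has rank $2$, so it is some $S_t$.

\smallskip
\emph{No.~1-1-i and 1-2-i.} Here $\chi(X,\MO_X)=0$ and $d:=K_X^2\in\{1,2\}$. So there is a torsor $\pi\colon W\to X$ of type (iv), with $[k':k]=d$. Let $Q$ be the equation of $W$, and let $D$ be the derivation of $R:=R(W,\MO(1))$ from Subsection \ref{ss covers}. The exact sequences
\[
0\to\MO_X(nH)\to\pi_*\MO_W(n)\xrightarrow{D}\MO_X((n+1)H)\to0
\]
give $H^1(X,nH)=0$ for $n>0$. Hence $\dim_kR_1^D=d$, and $D(R_1)=R_2^D$ has dimension $3d$. Let $\Delta\subset R_2^D$ be the $k$-span of the squares of linear forms.

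Assume $d=1$. Since $\pi$ is flat, $W$ is not geometrically normal, so $Q$ is inseparable. Then $\dim_k\Delta=3$, and hence $D(R_1)=\Delta$. We take $x_0\in R_1^D$.

Assume $d=2$. Write $k'=k(\alpha)$ and set $x_0:=D\alpha$. As $K(W)=K(X)\otimes_kk'$, the form $Q$ is not inseparable. Thus $\dim_k\Delta=4$, and $N:=\{v\in R_1: Dv\in\Delta\}$ has dimension $6$ over $k$. Suppose that $N$ does not span $R_1$ over $k'$. Then it is a $k'$-hyperplane, and $x_0v=D(\alpha v)+\alpha Dv\in k'\Delta$ for every $v\in N$. So all the forms $x_0\wedge v$ are multiples of the polar form of $Q$, which is absurd.

We can therefore complete a basis $x_0,x_1$ of $R_1^D$ to a coordinate system by $x_2,x_3\in N$. Then $D$ has the required form. The elements $D(\alpha x_0),Dx_2,Dx_3$ span a hyperplane of $\Delta$. As $\Delta\subset D(R_1)$, we get a relation $\phi_2=D(\alpha\lambda)$ in $R$ with $0\neq\lambda\in kx_1+kx_2+kx_3$. It involves the term $x_0\lambda$, so it is the equation of $W$. After a change of coordinates, $\lambda$ is $x_1$ or $x_2$.

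\smallskip
\emph{Sufficiency and existence.} In all but the last two rows, the Jacobian criterion shows that the non-smooth locus has dimension one. The divisor $-K_X$ is ample by adjunction, or by Lemma \ref{l points}(3) for No.~2-3. For No.~2-5 and 2-6, it is the restriction of $\MO(1,1)$ from $\PP^2\times\PP^1$ and $\PP^3\times\PP^1$, respectively. Independent coefficients give regular members, as in the proof of Theorem \ref{t main}.

In the last two rows, Theorem \ref{t irregular} and its proof show that $X$ is an irregular del Pezzo surface of degree $1$ or $2$. It is not geometrically normal by \cite[Proposition 2.1(1)]{BT}, since canonical del Pezzo surfaces over $\kb$ have no irregularity. It is geometrically integral: in degree $1$ because $m$ divides $K_X^2$, and in degree $2$ because $X_{k(\alpha)}$ is birational to $W$. No.~1-1-i occurs by \cite{Mad16}, and No.~1-2-i by the example below.
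\end{proof}

\begin{ex}[$p=2$, $K_X^2=2$, $h^1(X,\MO_X)=1$]
Let $a,c\in k$ be $2$-independent and let $\alpha^2=a$. Set
\[
W:=\{x_0x_1=x_2^2+cx_3^2\}\subset\PP^3_{k(\alpha)},\qquad D:=x_0\partial_\alpha+x_3^2\partial_{x_2}+x_1^2\partial_{x_3}.
\]
The quadric $W$ is regular, $D$ kills its equation, and $D^2=0$. We have $D\alpha=x_0$ and $D(x_3/x_1)=x_1$. At the point $x_0=x_1=0$, the section $D(x_2/x_3)=x_3+x_1^2x_2/x_3^2$ does not vanish. Hence $D$ is free, and $W/D$ is a regular surface of No.~1-2-i.
\end{ex}

\end{document}
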